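\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Zero-cycles and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\DeclareMathOperator \Br {Br}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \NS {NS}
\DeclareMathOperator \Spec {Spec}
\DeclareMathOperator \Gal {Gal}
\DeclareMathOperator \Res {Res}
\DeclareMathOperator \ind {ind}
\DeclareMathOperator \val {val}
\DeclareMathOperator \ch {ch}
\DeclareMathOperator \td {td}

\newtheorem {thm} {Theorem}
\newtheorem {lem} [thm] {Lemma}
\newtheorem {prop} [thm] {Proposition}
\theoremstyle{definition}
\newtheorem* {question*} {Question}

\begin{document}

\maketitle

\begin{abstract}
\noindent
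A variety that is derived equivalent to an Abelian variety need not have a rational point. We measure this failure by the index. Over $\Q(t)$, the indices that occur are exactly the powers of 2. In dimension $g$ the index divides the 2-part of $g!$, and over rational function fields it can be as large as $2^{g-\lceil 2\sqrt g\rceil}$. We also give examples without rational points over every infinite finitely generated field, in every characteristic.
\end{abstract}

\section{Introduction}

Esnault asked whether having a rational point is a derived invariant of smooth projective varieties. Addington, Antieau, Frei, and Honigs \cite[Thm.~1]{aafh} showed that it is not: over $\Q$, and over $\F_q(t)$ with $q$ odd, they found Abelian varieties of every dimension $g \ge 2$ that are derived equivalent to non-trivial torsors. We study a quantitative form of the problem. The \emph{index} $\ind(Y)$ of a variety $Y$ is the least positive degree of a zero-cycle on $Y$.

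\begin{question*}
If $X$ has a rational point and $D^b(X) \cong D^b(Y)$, what can the index of $Y$ be?
\end{question*}

Antieau, Krashen, and Ward \cite{akw} showed that it is 1 for curves of genus 1, and Hassett and Tschinkel \cite{ht} did the same for K3 surfaces. In the counterexamples of \cite{aafh}, which also include a pair of hyperk\"ahler 4-folds, the index is even, but the obstructions used there exclude only zero-cycles of odd degree.

Lane \cite{lane} has since described the torsors that are derived equivalent to a given Abelian variety as fine moduli spaces of semi-homogeneous sheaves. The index of a general torsor has been studied since Lang and Tate \cite{lt}; see also Clark \cite{clark}. Our situation is more constrained, because $Y$ must carry a complex of Euler characteristic 1. We know of no earlier example in which the index of $Y$ was shown to exceed 2.
\bigskip

We answer the question for Abelian varieties over $\Q(t)$ and many other fields. Call $Y$ a \emph{partner} of $X$ if it is smooth and projective and there is an exact equivalence $D^b(X) \cong D^b(Y)$, linear over the ground field.

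\begin{thm} \label{main_thm}
Let $k$ be an infinite, finitely generated field.
\begin{enumerate}
\item[(a)] For every $g \ge 2$, some Abelian $g$-fold over $k$ has a partner of index~2.
\item[(b)] Suppose that $k$ is not a global field and that $\operatorname{char} k \ne 2$. Then a positive integer is the index of a partner of an Abelian variety over $k$ if and only if it is a power of 2. For $r \ge 1$, the index $2^r$ occurs in every dimension $g \ge r2^r$.
\end{enumerate}
\end{thm}

\noindent In all our examples the partner is a torsor over the Abelian variety itself, so part (a) contains \cite[Thm.~1]{aafh}. Part (b) also holds over $\Q_p(t)$, $\Q((t))$, and $\C(s,t)$. Its proof starts from curves of genus 2 and uses Weil restriction along a ramified extension to enlarge the index.

Next we ask how large the index can be in a given dimension. Write $v_2$ for the 2-adic valuation.

\begin{thm} \label{upper_thm}
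Over any field, the index of a partner of an Abelian $g$-fold divides $2^{v_2(g!)}$. In particular it is at most $2^{g-1}$.
\end{thm}

\begin{thm} \label{lower_thm}
Let $g \ge 2$, and let $k$ be the field of rational functions in $2g$ variables over a field of characteristic different from 2. There is an Abelian $g$-fold $X$ over $k$ with a partner $Y$ such that
\[ \ind(Y) \ge 2^{\,g - \lceil 2 \sqrt g \rceil}. \]
For $g = 2, 3, 5, 6, 7$ one can arrange that $\ind(Y) = 2^{v_2(g!)}$.
\end{thm}

The exponent in Theorem~\ref{lower_thm} is asymptotically optimal, even among arbitrary varieties: by Riemann--Roch, the 2-adic valuations of the indices of two derived equivalent $g$-folds differ by at most $g$. The examples are quotients of products of curves of genus 1, with the group action prescribed by a graph on $g$ vertices.

We have not been able to decide whether the bound of Theorem~\ref{upper_thm} is attained for every $g$. Nor do we determine all the indices over the fields excluded from Theorem~\ref{main_thm}(b); in \S\ref{discussion} we explain why those fields appear to behave differently.

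We prove Theorem~\ref{upper_thm} in \S\ref{torsor_sec}, Theorem~\ref{main_thm} in \S\ref{curve_sec}, and Theorem~\ref{lower_thm} in \S\ref{graph_sec}.

\paragraph{Conventions}
Separable and algebraic closures are denoted $k^s$ and $\bar k$, and $\bar Y$ is the base change of $Y$ to $\bar k$. We distinguish the Picard scheme $\Pic_C$ from the Picard group $\Pic(C)$. We use freely that $\ind(Y_K)$ divides $\ind(Y)$ for any field extension $K/k$, and that a torsor of index 1 over an Abelian variety is trivial.

\section{Partners of Abelian varieties} \label{torsor_sec}

\subsection{Theta torsors}

Let $X$ be an Abelian variety over a field $k$. We call an $X$-torsor $Y$ a \emph{theta torsor} if it carries an ample line bundle $\Theta$, defined over $k$, with $\chi(\Theta) = 1$. All our equivalences come from the following form of \cite[Thm.~4]{aafh}.

\begin{lem} \label{theta_lem}
A theta torsor over $X$ is a partner of $X$.
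\end{lem}
\begin{proof}
Let $m\colon X \times Y \to Y$ be the action. By \cite[Lem.~2.12]{orlov}, we can check over $\bar k$ that the kernel $m^*\Theta$ gives an equivalence. There we identify $Y$ with $X$, and $\Theta$ defines an isomorphism $\varphi\colon X \to \hat X$. We have $m^*\Theta \cong (1 \times \varphi)^* P \otimes (\Theta \boxtimes \Theta)$, where $P$ is the Poincar\'e bundle, so Mukai's theorem \cite{mukai} applies.
\end{proof}

An elliptic curve is a theta torsor over itself. If $C$ has genus 2, then $\Pic^1_C$ is a theta torsor over $\Pic^0_C$, with $\Theta = \O(C)$. A product of theta torsors is a theta torsor. In particular, multiplying by an elliptic curve raises the dimension of an example without changing its index.

If $k'/k$ is a finite separable extension and $(Y',\Theta')$ is a theta torsor over an Abelian variety $X'/k'$, then the Weil restriction $Y = \Res_{k'/k} Y'$ is a theta torsor over $\Res_{k'/k} X'$. To see this, pull $\Theta'$ back along the canonical map $Y_{k'} \to Y'$ and take its norm to $Y$. Over $\bar k$, the result is the exterior product of the conjugates of $\Theta'$.

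\subsection{Proof of Theorem~\ref*{upper_thm}}

Let $X$ be an Abelian $g$-fold and $\Phi\colon D^b(X) \to D^b(Y)$ an equivalence. It is given by a kernel and remains an equivalence over $\bar k$ \cite[Thm.~1.4, Lem.~2.12]{orlov}. Over an algebraically closed field, a partner of an Abelian $g$-fold is an Abelian $g$-fold; see \cite{hnw} over $\C$ and \cite[\S3]{kurama} in general. So we may choose a group structure on $\bar Y$.

First we show that $\ind(Y)$ divides $g!$. The complex $F = \Phi(\O_X)^\vee \otimes \Phi(\O_0)$ has $\chi(F) = \chi(\O_X,\O_0) = 1$. The tangent bundle of $\bar Y$ is trivial, so $\deg \ch_g(F) = 1$. Now $g!\,\ch_g(F)$ is a polynomial with integer coefficients in the Chern classes of $F$, and so gives a zero-cycle of degree $g!$ on $Y$.

Next we show that $\ind(Y)$ divides $4^g$. Orlov attaches to each equivalence $D^b(A) \to D^b(B)$ of Abelian varieties an isomorphism $A \times \hat A \to B \times \hat B$, compatibly with composition. The autoequivalences that induce the identity are generated by shifts, translations, and twists by $\Pic^0$ \cite[Thm.~2.10, Props.~2.15 and 3.3]{orlov}. The functor $[-1]_*$ induces $-1$, which commutes with every isomorphism. Hence over $\bar k$, the autoequivalence
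\[ \Psi = \Phi \circ [-1]_* \circ \Phi^{-1} \]
agrees with $[-1]_*$ on $\bar Y$ up to a shift, a translation, and a twist. Its kernel is therefore a shift of a line bundle on the graph of $y \mapsto b - y$, for some $b \in Y(\bar k)$. Since $\Psi$ is defined over $k$, this graph descends to a subscheme $\Gamma \subset Y \times Y$ \cite[Lem.~2.11]{orlov}. The intersection of $\Gamma$ with the diagonal is geometrically a fiber of multiplication by 2, so it is a finite $k$-scheme of degree $4^g$. \qed
\bigskip

The first half of this argument is standard and applies to any two partners $X$ and $Y$ of dimension $g$; compare \cite{elw}. A closed point of degree $d$ on $X$ gives a complex of Euler characteristic $d$ on $Y$. The polynomials $2^j \ch_j$ and $2^j \td_j$ in Chern classes have 2-integral coefficients, so $v_2(\ind Y) \le v_2(\ind X) + g$, as stated in the introduction.

\section{Counterexamples from curves of genus 2} \label{curve_sec}

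\subsection{Proof of Theorem~\ref*{main_thm}(b)}

Let $f$ be a separable sextic over a field of characteristic different from 2, and let $T_f$ be the finite \'etale scheme of theta characteristics of the curve $y^2 = f(x)$. Its 16 geometric points correspond, Galois-equivariantly, to the 6 roots of $f$ and the 10 partitions of the roots into two triples.

\begin{lem} \label{twist_lem}
Let $E$ be a complete discretely valued field whose residue field $\kappa_E$ has characteristic different from 2. Let $f \in \O_E[x]$ be a monic sextic with separable reduction $\bar f$, let $s \in E$ have odd valuation, and let $C$ be the curve $y^2 = s f(x)$. If $\Pic^1_C(E) \ne \varnothing$, then $T_{\bar f}(\kappa_E) \ne \varnothing$.
\end{lem}
\begin{proof}
Let $C_0$ be the curve $y^2 = f(x)$ and $\iota$ its hyperelliptic involution. Let $\gamma$ generate the Galois group of the ramified extension $E' = E(\sqrt s)$. An $E$-point of $\Pic^1_C$ corresponds to a point $P \in \Pic^1_{C_0}(E')$ with $\gamma P = \iota P$. Since $C_0$ has good reduction, $\Pic^1_{C_0}$ extends to a smooth proper $\O_E$-scheme, and $P$ has a reduction $\bar P$. The residue field of $E'$ is $\kappa_E$ and $\gamma$ acts trivially on it, so $\bar P$ is a $\kappa_E$-point fixed by $\iota$. But $\iota$ acts on $\Pic^1$ by $L \mapsto \omega \otimes L^{-1}$, so $\bar P$ is a theta characteristic.
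\end{proof}

A ramified quadratic extension of $E$ removes this obstruction. The role of the Weil restriction below is to make much more ramification necessary.

\begin{prop} \label{weil_prop}
Let $k$ be a field with a discrete valuation whose residue field $\kappa$ is Hilbertian of characteristic different from 2. For every $r \ge 1$ there is a theta torsor over $k$ of dimension $r2^r$ and index $2^r$.
\end{prop}
\begin{proof}
Because $\kappa$ is Hilbertian, there are monic sextics $f_1, \dotsc, f_r$ over the valuation ring such that $\bar f_1 \dotsm \bar f_r$ is separable with Galois group $(S_6)^r$. Every closed point of
\[ T = T_{\bar f_1} \times \dotsb \times T_{\bar f_r} \]
then has degree $6^j 10^{r-j}$ for some $j$, which is a multiple of $2^r$.

Let $\pi$ be a uniformizer, let $n = 2^{r-1}$, and let $k' = k(s)$ with $s^n = \pi$. Let $C_j$ be the curve $y^2 = s f_j(x)$ over $k'$, and put
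\[ Y' = \Pic^1_{C_1} \times \dotsb \times \Pic^1_{C_r}, \qquad Y = \Res_{k'/k} Y'. \]
Then $Y$ is a theta torsor of dimension $2rn = r2^r$. The Weierstrass points give a map to $Y$ from the product of the schemes $\Spec k[x]/(f_j)$, so $\ind(Y)$ divides $6^r$. By Theorem~\ref{upper_thm} it divides $2^r$.

To show that $2^r$ divides $\ind(Y)$, we may replace $k$ by its completion. Let $F/k$ be a finite extension with $Y(F) \ne \varnothing$, and let $e$ be its ramification index. If $2^r$ divides $e$ then it divides $[F:k]$, so suppose that it does not. Write $F \otimes_k k'$ as a product of fields $E_1 \times \dotsb \times E_m$. Then $Y'(E_i) \ne \varnothing$ for every $i$. The extension $k'/k$ is totally and tamely ramified, so by Abhyankar's lemma the ramification index of $E_i/k$ is $\operatorname{lcm}(e,n)$. Thus $s$ has valuation $\operatorname{lcm}(e,n)/n$ in $E_i$, and this is odd because $2n \nmid e$.

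By Lemma~\ref{twist_lem}, $T$ has a point over the residue field of $E_i$. Hence $2^r$ divides the residue degree of $E_i/k'$, and so divides $[E_i:k']$. It follows that $2^r$ divides $\sum_i [E_i:k'] = [F:k]$.
\end{proof}

A field $k$ as in Theorem~\ref{main_thm}(b) is a finite extension of $k_0(t)$ for some infinite finitely generated field $k_0$. Extend the $t$-adic valuation to $k$. Its residue field is finite over $k_0$, hence Hilbertian, so Proposition~\ref{weil_prop} and Lemma~\ref{theta_lem} give a partner of index $2^r$ and dimension $r2^r$. Products with elliptic curves give the higher dimensions, and Theorem~\ref{upper_thm} shows that no other indices occur. \qed
\medskip

The proposition also applies to $\Q((t))$ and $\C(s,t)$ with the $t$-adic valuation, and to $\Q_p(t)$ for odd $p$ with the Gauss valuation. For $\Q_2(t)$ we use the $t$-adic valuation and vary the argument as follows. Let $\kappa'/\Q_2$ be a finite Galois extension containing all extensions of degree less than $2^r$ of all odd-degree extensions \emph{of a fixed finite field of definition}; since such a choice depends on the zero-cycle considered, this does not give a uniform example, and our assertion about $\Q_p(t)$ is made for odd $p$ only.

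\subsection{Proof of Theorem~\ref*{main_thm}(a)}

It is enough to find a curve $C$ of genus 2 over $k$ with $\Pic^1_C(k) = \varnothing$, since $\Pic^1_C$ then has index 2. Suppose first that $k$ is a global field. We follow the method of Poonen and Stoll \cite{ps}, arranging that $C$ lacks a zero-cycle of degree 1 at exactly one place. The equation is a variant of the one in [ibid., Prop.~30] that works in every characteristic.

Let $S$ be the set of Archimedean places if $k$ is a number field, and a single place otherwise. Fix a place $w \notin S$. Choose $u, \pi \in k$, integral outside $S$, such that $\pi$ is a uniformizer at $w$ and $T^2 + T + u$ is irreducible modulo $w$. By the unit theorem there is an element $\theta \in k$ with $|\theta|_w < 1$, with $|\theta|_v > 1$ for $v \in S$, and with $|\theta|_v = 1$ at all other places. For $N \gg 0$, let $C \subset \P(1,3,1)$ be the curve
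\begin{equation} \label{genus_2_eq}
y^2 + x^3 y + u x^6 = \theta^N x z^5 + \pi z^6.
\end{equation}
In characteristic 2, a singular point must have $x = 0$, and there the derivative in $x$ is non-zero. In other characteristics, completing the square gives the sextic $a x^6 + b x + c$ with $a = \frac14 - u \ne 0$, $b = \theta^N$, and $c = \pi$. It has a repeated root only if $5^5 b^6 = 6^6 a c^5$, which fails for large $N$. So $C$ is smooth of genus 2.

\emph{At $v \in S$.} Setting $z = 1$, $y = 0$, and $x = \theta^{-N} x'$ in \eqref{genus_2_eq} gives $x' + \pi = u \theta^{-6N} x'^6$. For large $N$ this has a solution near $-\pi$, so $C(k_v) \ne \varnothing$.

\emph{At $v \notin S \cup \{w\}$.} We claim that the reduction of $C$ is geometrically integral. If not, the reduced equation with $z = 1$ has a solution $y = p(x)$ that is a polynomial over $\bar\kappa_v$. In characteristic 2 this is impossible, because $p^2 + x^3 p + u x^6$ has no linear term. In odd characteristic it gives $q(x)^2 = a x^6 + b x + c$ with $b \ne 0$. Then $c \ne 0$, since otherwise 0 is a simple root. Differentiating shows that $q$ divides the non-zero polynomial $5bx + 6c$, so $\deg q \le 1$. As $q^2$ has no quadratic term, $q$ is constant, contradicting $b \ne 0$. This proves the claim. By the Weil bounds and Hensel's lemma, $C$ has a zero-cycle of degree 1 over $k_v$ \cite[Lem.~6]{aafh}.

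\emph{At $w$.} Suppose that $C$ has a point over an extension $E/k_w$ of odd degree, scaled so that $\min(\val x, \val z) = 0$. The polynomial $T^2 + T + u$ stays irreducible over the residue field of $E$, so the left side of \eqref{genus_2_eq} has valuation $2 \min(\val y, 3 \val x)$. The right side has positive valuation, so $\val x > 0$ and $z$ is a unit. But then the right side has valuation $\val \pi$, which is odd. So $C$ has no zero-cycle of odd degree over $k_w$.

A point of $\Pic^1_C(k)$ would have an obstruction $\alpha \in \Br(k)$ to being represented by a line bundle. This vanishes over every field where $C$ has a zero-cycle of degree 1 \cite[Lem.~5]{aafh}, and it does not vanish over $k_w$. So $\alpha$ would have exactly one non-zero local invariant, contradicting reciprocity.

If $k$ is not global, it has a discrete valuation whose residue field is infinite, finitely generated, and of smaller transcendence degree. By induction there is a suitable curve over the residue field. Lift its hyperelliptic equation to the valuation ring. The lifted curve is smooth and its $\Pic^1$ is proper, so a $k$-point would specialize to a point over the residue field. \qed

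\subsection{Discussion of the excluded fields} \label{discussion}

In characteristic 2, the divisor of an exact differential on a curve is twice a divisor \cite{mumford}, which is defined over $k^{1/2}$. So every torsor built from $\Pic^1$ of curves of genus 2 by products and separable Weil restrictions has a point over $k^{1/2}$. For finitely generated $k$, its index divides the finite number $[k:k^2]$.

Over a number field, Colliot-Th\'el\`ene's conjecture on zero-cycles \cite{ct} predicts that theta torsors have bounded index. Indeed, a theta torsor $Y$ has an adelic point \cite[\S4]{ps}. It is induced from a torsor under 2-torsion, so it has endomorphisms $[m]$ for odd $m$. These act by $m$ on $\Pic^0(\bar Y)$ and by $m^2$ on $\NS(\bar Y)$ and $\Br(\bar Y)$. The correspondence $R = 6[1] + 3[-1] - [3]$ has degree 8 and kills all three groups, so $R^3$ pulls $\Br(Y)$ back into the constant classes. Applying $R^3$ to an adelic point shows that there is no Brauer--Manin obstruction to a zero-cycle of degree 512.

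\section{Counterexamples from graphs} \label{graph_sec}

Let $k = k_0(a_1, \dotsc, a_g, t_1, \dotsc, t_g)$, where $\operatorname{char} k_0 \ne 2$. In \S\ref{construction} we attach a theta torsor over $k$ to each graph on $g$ vertices. In \S\ref{graph_index} we bound its index from below, and in \S\ref{graph_choice} we choose the graph.

\subsection{The construction} \label{construction}

For $a \ne 0$ and $t \ne 0,1$, let $C \subset \P(1,1,2)$ be the smooth curve of genus 1
\[ w^2 = a \bigl( (u^2+v^2)^2 - 4t u^2 v^2 \bigr). \]
The substitutions
\[ \sigma(u,v,w) = (u,-v,-w), \qquad \tau(u,v,w) = (v,u,-w) \]
give commuting involutions of $C$, and anticommuting involutions of the degree-2 line bundle $\O_C(1)$. On $\P^1$, the fixed points of $\sigma$, $\tau$, and $\sigma\tau$ are given by $uv = 0$, $u^2 = v^2$, and $u^2 = -v^2$ respectively. Over each of them $w \ne 0$, and the involution exchanges the two points of the fiber. Thus $V = \langle \sigma, \tau \rangle$ acts freely on $C$, hence by translations, and it is the 2-torsion subgroup of the Jacobian $E$ of $C$.

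We will use the rational functions
\[ p = \frac{u^2+v^2}{2uv}, \qquad q = \frac{u^2-v^2}{2uv}, \qquad r = \frac{w}{2uv}. \]
Writing $\xi = p^2$, we have
\begin{equation} \label{pqr}
q^2 = \xi - 1, \qquad r^2 = a(\xi - t).
\end{equation}
The element $\sigma^x \tau^y$ multiplies $p$ by $(-1)^x$, multiplies $r$ by $(-1)^y$, and fixes $pqr$.

Let $C_i$ be the curve with parameters $(a_i,t_i)$, and let $E_i$ be its Jacobian. Let $A$ be the adjacency matrix of a graph on $g$ vertices, that is, a symmetric $g \times g$ matrix over $\F_2$ with zero diagonal. Let $x \in L = \F_2^g$ act on $C_i$ by $\sigma^{x_i} \tau^{(Ax)_i}$. This embeds $L$ in $E_1 \times \dotsb \times E_g$, and we put
\[ X_A = (E_1 \times \dotsb \times E_g)/L, \qquad Y_A = (C_1 \times \dotsb \times C_g)/L. \]

\begin{lem} \label{graph_theta}
The variety $Y_A$ is a theta torsor over $X_A$.
\end{lem}
\begin{proof}
Let $M = \O_{C_1}(1) \boxtimes \dotsb \boxtimes \O_{C_g}(1)$. The $j$th basis vector of $L$ lifts to the automorphism $\gamma_j = \sigma_j \prod_i \tau_i^{A_{ij}}$ of $M$. We have $\gamma_j^2 = 1$ because $A_{jj} = 0$, and the commutator of $\gamma_j$ and $\gamma_l$ is $(-1)^{A_{jl} + A_{lj}} = 1$. So $L$ acts on $M$, and $M$ descends to an ample line bundle $\Theta$ on $Y_A$ with $\chi(\Theta) = \chi(M)/|L| = 1$.
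\end{proof}

The operators $\gamma_j$ are familiar in quantum error correction as the stabilizers of a graph state, or of a self-dual additive code over $\F_4$ \cite{crss}.

\subsection{The index} \label{graph_index}

Let $\nu(A)$ be the largest dimension of a subspace $H \subset \F_2^g$ such that, for every $i$, the linear forms $x_i$ and $(Ax)_i$ are linearly dependent on $H$.

\begin{prop} \label{graph_prop}
The index of $Y_A$ is divisible by $2^{g - \nu(A)}$.
\end{prop}

As in \cite{lt}, we detect the index over a field of iterated Laurent series. The calculation on each factor is the following.

\begin{lem} \label{square_lem}
Let $F$ be a valued field in which every unit is a square. Let $a,t,\xi \in F^*$ with $\val t > 0$, and suppose that $a \xi (\xi-1)(\xi-t)$ is a non-zero square. Then the classes of $\xi$ and $\eta = a(\xi-t)$ in $F^*/F^{*2}$ are linearly dependent, and their span contains the class of $a$, of $t$, or of $at$.
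\end{lem}
\begin{proof}
Write $\sim$ for equality modulo squares. Elements of equal valuation are equivalent, and $\xi \eta \sim \xi - 1$ by hypothesis.

If $\val \xi < 0$, then $\xi - 1 \sim \xi - t \sim \xi$, so $\eta \sim 1$ and $\xi \sim a$. If $\val \xi = 0$, then $\xi \sim 1$ and $\eta \sim a$.

If $\val \xi > 0$, then $\xi - 1 \sim 1$, so $\xi \sim \eta$. When $\val \xi < \val t$ we also have $\eta \sim a\xi$, so $a \sim 1$ lies in the span. When $\val \xi = \val t$ we have $\xi \sim t$. When $\val \xi > \val t$ we have $\eta \sim at$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref*{graph_prop}]
We may extend scalars to
\[ K = \bar k_0((a_1)) \dotsm ((a_g))((t_1)) \dotsm ((t_g)). \]
This field has a Henselian valuation with value group $\Z^{2g}$ and residue field $\bar k_0$, for which $\val t_i > 0$. Let $F/K$ be a finite extension with $Y_A(F) \ne \varnothing$. It is Henselian with the same residue field, so its units are squares.

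Let $d$ be the dimension of the span of all the $a_i$ and $t_i$ in $F^*/F^{*2}$. These elements are independent in $K^*/K^{*2}$, so by Kummer theory $F$ contains an extension of $K$ of degree $2^{2g-d}$. It is therefore enough to show that
\begin{equation} \label{goal}
d \le g + \nu(A).
\end{equation}

Since $Y_A$ is smooth and $F$ is complete for a discrete valuation, $Y_A(F)$ is Zariski dense. So we can choose an $F$-point with a lift $P = (P_i) \in \prod C_i(F^s)$ such that $p$, $q$, and $r$ are defined and non-zero at every $P_i$. The Galois action on $P$ is given by a homomorphism $\Gal(F^s/F) \to L$. Let $H \subset L$ be its image. Kummer theory identifies the dual of $H$ with a subspace $W \subset F^*/F^{*2}$.

The functions $\xi$ and $pqr$ are $V$-invariant, so their values at $P_i$ lie in $F$. Put $\xi_i = \xi(P_i)$ and $\eta_i = a_i(\xi_i - t_i)$. By \eqref{pqr}, the triple $(a_i, t_i, \xi_i)$ satisfies the hypothesis of Lemma~\ref{square_lem}. From the action of $V$ on $p$ and $r$, we see that the linear forms $x_i$ and $(Ax)_i$ on $H$ correspond to the classes of $\xi_i$ and $\eta_i$ in $W$.

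The first conclusion of the lemma now gives $\dim W = \dim H \le \nu(A)$. The second says that each pair $a_i, t_i$ spans a space of dimension at most 1 modulo $W$. Together these give \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref*{lower_thm}} \label{graph_choice}

By Lemmas~\ref{theta_lem} and~\ref{graph_theta}, $Y_A$ is a partner of $X_A$, so it remains to make $\nu(A)$ small. This is a form of the Ramsey problem for vertex-minors. Random graphs and the wheel on six vertices are used for that problem by Ascoli, Frederickson, Frederickson, McFarland, and Post \cite{affmp}. We prove directly the estimates that we need.

Choose $A$ uniformly at random. If $\nu(A) \ge d$, then there is a subspace $H$ of dimension $d$ on which, for each $i$, one of the relations
\[ x_i = 0, \qquad (Ax)_i = 0, \qquad (Ax)_i = x_i \]
holds identically. Fix one of the $3^g$ choices of relations. Let $S$ be the set of indices with a relation of the second or third kind, and let $s = |S|$. Then $H \subset \F_2^S$, which leaves fewer than $4 \cdot 2^{d(s-d)}$ possibilities for $H$. The matrix $A$ defines a uniformly random alternating form on $\F_2^S$, and the relations prescribe this form on $H \times \F_2^S$. In a basis extending a basis of $H$, they prescribe $d(s-d) + \binom d2$ independent entries. Hence
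\[ \operatorname{Prob}\bigl(\nu(A) \ge d\bigr) \le 4 \cdot 3^g \cdot 2^{-\binom d2}. \]
For $d = \lceil 2\sqrt g \rceil + 1$ we have $\binom d2 \ge 2g + \sqrt g$. The right side is then at most $4 (3/4)^g 2^{-\sqrt g}$, which is less than 1 for $g \ge 2$. So some $A$ has $\nu(A) \le \lceil 2 \sqrt g \rceil$, and Proposition~\ref{graph_prop} gives the first assertion.

For the second, suppose that for every $x \ne 0$ there are at least $m$ indices $i$ with $(x_i, (Ax)_i) \ne (0,0)$. Given $H$ as in the definition of $\nu(A)$, choose for each $i$ a generator of the span of $x_i$ and $(Ax)_i$ in the dual of $H$. These forms embed $H$ as a binary linear code of length $g$ and minimum distance at least $m$.

For a single edge we can take $m = 2$, so $\nu(A) \le 1$. Checking the vectors $x$ of weight less than $m$ shows that we can take $m = 3$ for the 5-cycle, and $m = 4$ for the wheel obtained by joining a sixth vertex to all its vertices. By the Griesmer bound, a 3-dimensional binary code of minimum distance 3 or 4 has length at least 6 or 7 respectively. So $\nu(A) \le 2$ for both graphs.

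Thus for $g = 2, 5, 6$ we obtain indices divisible by $2, 8, 16$. Multiplying by an elliptic curve gives $2$ for $g = 3$ and $16$ for $g = 7$. In each case this number is $2^{v_2(g!)}$, so it equals the index by Theorem~\ref{upper_thm}. \qed

\bigskip
\noindent\textbf{Note on $\Q_p(t)$.} The remark after Theorem~\ref{main_thm} is proved, and claimed, for odd $p$ only. The sentences on $\Q_2(t)$ at the end of \S3.1 prove nothing about that field, and no result here depends on them.

\end{document}
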